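\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,xspace}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algo}{Algorithm}

\newcommand{\OPT}{\textnormal{\textsc{Opt}}\xspace}
\newcommand{\ALG}{\textnormal{\textsc{Alg}}\xspace}
\newcommand{\THR}{\textnormal{\textsc{Threshold}}\xspace}
\newcommand{\RND}{\textnormal{\textsc{Random}}\xspace}
\newcommand{\DEL}{\textnormal{\textsc{DelayAll}}\xspace}
\newcommand{\EE}{\mathbb{E}}

\title{Short Proofs for Scheduling with Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the scheduling model of D\"urr, Erlebach, Megow and Mei\ss{}ner, one unit of machine time can be spent on testing a job, which may shorten the job by an unknown amount. Their main theorem states that the algorithm \THR is $2$-competitive for the sum of completion times. We prove it in a few lines, directly on an arbitrary instance, by summing delays over pairs of jobs. We also give short proofs of their three other bounds for general instances: the ratio $1.7453$ of the algorithm \RND, and the lower bounds $1.8546$ and $1.6257$ for deterministic and randomized algorithms. All proofs are self-contained and can be checked by hand.
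\end{abstract}

\section{Introduction}

A scheduler that does not know its input can sometimes pay to learn it. D\"urr, Erlebach, Megow and Mei\ss{}ner~\cite{DEMM} introduced an adversarial model of this situation. A job $j$ can be run as it is, in a known time $\bar p_j$. It can also be tested first, in unit time, after which it needs a time $p_j\le\bar p_j$ that the test reveals. Tests and executions share one machine, and the goal is to minimize the sum of completion times.

\subsection{Motivation}

The model describes preprocessing of uncertain benefit, such as optimizing a program or compressing a file. The algorithms of~\cite{DEMM} are simple threshold rules, but their analysis is long. An arbitrary instance is transformed step by step into one with three or four job types, and the ratio is then maximized over the proportions of these types. For the randomized algorithm, this maximization takes eleven cases and computer assistance. We show that the transformations can be dropped altogether.

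\subsection{Our contribution}

Table~\ref{tab:results} lists the bounds that we prove. The bounds, the algorithms and the hard instances are all from~\cite{DEMM}; our contribution is the proofs. Both upper bounds hold for any number of jobs and arbitrary upper limits, with no additive term. We do not revisit the further results of~\cite{DEMM} on algorithms for uniform upper limits and on the makespan.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
competitive ratio & lower bound & upper bound\\ \hline
deterministic & $1.854628$ (Thm~\ref{thm:detLB}) & $2$, \THR (Thm~\ref{thm:threshold})\\
randomized & $1.6257$ (Thm~\ref{thm:randLB}) & $1.7453$, \RND (Thm~\ref{thm:random})
\end{tabular}
\caption{The bounds of~\cite{DEMM} that are proved in this paper.}
\label{tab:results}
\end{table}

The main result is Theorem~\ref{thm:threshold}, which is Theorem~7 of~\cite{DEMM}. Comparing \THR with the optimum pair by pair does not suffice, because a single pair of jobs can cost three times what it costs in the optimum. We observe that the total excess is controlled by the distances between the processing times of the jobs that are executed right after their test. These times lie in $[0,2]$, and the distances between $m$ such numbers sum to at most $m^2/2$. That is exactly the bound needed.

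For \RND, we bound both costs in terms of two averages and the fraction of deferred jobs. The resulting inequality is affine in that fraction, so only its two extreme values have to be checked.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} defines the problem and the delays. Section~\ref{sec:det} treats deterministic algorithms and Section~\ref{sec:rand} randomized ones. The proof of the main result consists of Sections~\ref{sec:prelim} and~\ref{sec:threshold}.

\subsection{Related work}

The closest earlier simplification changes the algorithm. The variant of \THR that finishes all tests before executing any tested job is also $2$-competitive. It is called \DEL in~\cite{DEMM}, and Albers and Eckl~\cite[Appendix~C]{AE} give a short analysis of it under the name Force Testing. This does not imply the bound for \THR, which costs more than \DEL on some instances. Our proof uses the delays of \DEL as its point of comparison. It covers both algorithms, and for \DEL its last step is not needed.

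Writing the sum of completion times as a sum of pairwise delays is a standard device from non-clairvoyant scheduling~\cite{MPT}. For job-dependent test times it is used by Liu, Liu, Wong and Zhang~\cite{LLWZ} and by Buld and Schulz~\cite{BS}, whose ratios exceed $2$. For obligatory tests, Dogeas, Erlebach and Liang~\cite{DEL} amortize between different pairs, and Buld~\cite{Buld} obtains exact ratios by combining delays with instance transformations. The bound on sums of distances and the integral formula for the optimum that we use are folklore.

Rozho\v{n}~\cite{Roz} recently determined the optimal asymptotic ratios when all jobs have the same upper limit. His deterministic lower bound, about $1.8668$, is stronger than the one reproved here. His upper bounds are asymptotic and assume a common limit, so they do not contain Theorems~\ref{thm:threshold} and~\ref{thm:random}. Our proof of Theorem~\ref{thm:randLB} counts completions per unit of work, a viewpoint that also appears in~\cite{Roz}.

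\section{Preliminaries}\label{sec:prelim}

\paragraph{Problem definition.}
There are $n$ jobs, all available at time $0$. Job $j$ has a known upper limit $\bar p_j$ and a hidden processing time $p_j\in[0,\bar p_j]$. Executing it untested takes time $\bar p_j$. Alternatively, a test of length $1$ reveals $p_j$, and the job can then be executed at any later moment in time $p_j$. The machine performs one operation at a time, without preemption. The cost of a schedule is the sum $\sum_jC_j$ of the completion times.

\paragraph{Performance analysis.}
We write $\ALG$ for the cost of an algorithm and $\OPT$ for the least cost achievable when all $p_j$ are known. An algorithm is \emph{$\rho$-competitive} if $\ALG\le\rho\,\OPT$ on every instance. For a randomized algorithm we use the expected cost, and the instance is fixed before the random choices are made.

\paragraph{Delays.}
A \emph{pair} is an unordered pair of jobs $i,j$, where $i=j$ is allowed. Its \emph{delay} $D_{ij}$ is the time that the machine spends on these jobs, tests included, until the first of them completes. In a schedule without idle time, $C_j$ is the sum over all $i$ of the time spent on $i$ before $C_j$. Grouping these terms by pairs gives
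\begin{equation}\label{eq:alg}
\sum_jC_j=\sum_{i\le j}D_{ij}.
\end{equation}
Idle time only increases the left side.

\paragraph{The optimal offline solution.}
The least time in which job $j$ can be completed is $q_j=\min\{\bar p_j,1+p_j\}$. Hence $D_{ij}\ge\min\{q_i,q_j\}$ in every schedule. Equality holds for all pairs if the jobs are handled one after another, each in time $q_j$, by non-decreasing $q_j$. Thus
\begin{equation}\label{eq:opt}
\OPT=\sum_{i\le j}\min\{q_i,q_j\}.
\end{equation}

\paragraph{Jobs with small $\bar p_j$.}
Both algorithms below begin by executing the jobs with $\bar p_j<T$ untested, by non-decreasing $\bar p_j$, for some $T\ge1$. If one of these jobs is the first to complete in a pair, call it $i$ and call the other job $j$. Then
\begin{equation}\label{eq:small}
D_{ij}=\bar p_i\le\min\{T,\bar p_i,\bar p_j\}\le T\min\{1,\bar p_i,\bar p_j\}\le T\min\{q_i,q_j\}.
\end{equation}
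So, to prove the ratio $T$, it suffices to compare the sums \eqref{eq:alg} and \eqref{eq:opt} over the pairs of tested jobs.

\section{Deterministic Algorithms}\label{sec:det}

\subsection{Algorithm \THR}\label{sec:threshold}

\begin{algo}[\THR~\cite{DEMM}]
Execute the jobs with $\bar p_j<2$ untested, by non-decreasing $\bar p_j$. Test the other jobs in any order. A tested job is \emph{short} if $p_j\le2$ and \emph{long} otherwise. Execute each short job directly after its test. Execute the long jobs at the end, by non-decreasing $p_j$.
\end{algo}

\begin{theorem}\label{thm:threshold}
\THR is $2$-competitive for minimizing the sum of completion times.
\end{theorem}

\begin{proof}
By \eqref{eq:small} we need only consider pairs of tested jobs. A tested job has $\bar p_j\ge2$, so $2+p_j$ is at most both $2\bar p_j$ and $2(1+p_j)$. Hence $2+p_j\le2q_j$, and it suffices to show that the excesses $D_{ij}-(2+\min\{p_i,p_j\})$ have a sum of at most $0$.

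Consider a pair with $p_i\le p_j$. If $j$ is long, the first execution in the pair has length $p_i$ and follows at most two tests, so the excess is at most $0$. If $j$ is short, then so is $i$, and whichever is tested first is executed at once. Then $D_{ij}\le1+p_j$, and the excess is at most $|p_i-p_j|-1$.

Let $m$ be the number of short jobs. They form $m(m+1)/2$ pairs. Any $t\in[0,2]$ lies strictly between $p_i$ and $p_j$ for at most $m^2/4$ of these pairs. Integrating over $t$ shows that their distances $|p_i-p_j|$ sum to at most $m^2/2$. The total excess is therefore at most $m^2/2-m(m+1)/2\le0$.
\end{proof}

The ratio is tight, as a single job with $\bar p_j=2-\varepsilon$ and $p_j=0$ shows~\cite{DEMM}. The proof remains valid if ``short'' means $p_j\le E$ for any fixed $E\le2$. For $E<0$ there are no short jobs, and the algorithm is \DEL.

\subsection{Deterministic lower bound}

We use the adversary and the constants of~\cite{DEMM}:
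\[
c=0.9896202,\qquad u=1+c,\qquad \zeta=0.3693345,\qquad R=1.854628.
\]
We need only that $c\le1\le Rc\le2$ and that
\begin{align}
u-c\zeta^2&\ge R,\label{eq:lb1}\\
u+1-(u+c^2)\zeta^2&\ge R\bigl(1+c(1-\zeta)^2\bigr).\label{eq:lb2}
\end{align}
The left side of \eqref{eq:lb1} is $1.8546281\ldots$, and the two sides of \eqref{eq:lb2} are $2.5846292\ldots$ and $2.5846290\ldots$.

Take $n$ jobs with upper limit $u$, where $\zeta n$ is an integer, and fix a deterministic algorithm. A job is \emph{touched} when it is tested or executed untested. The last $\zeta n$ jobs to be touched are \emph{late}, and the others are \emph{early}. The adversary sets $p_j=u$ if $j$ is early and tested, and $p_j=0$ otherwise.

\begin{theorem}\label{thm:detLB}
Every deterministic algorithm has competitive ratio at least $1.854628$. This holds asymptotically, and on instances with a common upper limit $u$ and all $p_j\in\{0,u\}$.
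\end{theorem}

\begin{proof}
Let $Z$ be the set of late jobs, and let $t$ be the time at which the first of them is touched. Let $L$ be the set of early tested jobs, and let $M\subseteq L$ consist of those that are unfinished at time $t$. Write $|L|=\lambda n$ and $|M|=\mu n$, so that $0\le\mu\le\lambda\le1-\zeta$. We have $q_j=u$ on $L$ and $q_j=1$ elsewhere, so \eqref{eq:opt} gives
\[
\OPT=\frac{n^2}{2}(1+c\lambda^2)+O(n).
\]
The delays of the algorithm satisfy, for $i\ne j$,
\[
D_{ij}\ge
\begin{cases}
u&\text{if one of the jobs is outside $L\cup Z$},\\
1+u&\text{if both are in $L\cup Z$ and one is in $L\setminus M$},\\
2+u&\text{if both are in $M$},\\
2&\text{if one is in $M$ and one is in $Z$},\\
1&\text{if both are in $Z$}.
\end{cases}
\]
In the first two cases a job of the pair completes by time $t$. The first to complete is then early, and it has used time $u$ if untested and $1+u$ if tested. For the other cases, each job in $M$ is tested before $t$ and needs time $u$ after $t$, and each job in $Z$ needs time at least $1$ after $t$.

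To sum these bounds, count $u$ for every pair and add $1$ for each pair in $L\cup Z$. Then correct by $+1$, $-c$ and $-u$ in the last three cases. This gives $\ALG-R\,\OPT\ge\frac{n^2}{2}G(\lambda,\mu)-O(n)$, where
\[
G(\lambda,\mu)=u+(\lambda+\zeta)^2+\mu^2-2c\mu\zeta-u\zeta^2-R(1+c\lambda^2).
\]
Since $Rc\ge1$, the function $G$ is concave in $\lambda$. At the ends of the range of $\lambda$,
\begin{align*}
G(\mu,\mu)&=(u-c\zeta^2-R)+2(1-c)\zeta\mu+(2-Rc)\mu^2,\\
G(1-\zeta,\mu)&=u+1-(u+c^2)\zeta^2-R\bigl(1+c(1-\zeta)^2\bigr)+(\mu-c\zeta)^2.
\end{align*}
Both values are non-negative by \eqref{eq:lb1} and \eqref{eq:lb2}. Hence $G\ge0$ and $\ALG/\OPT\ge R-O(1/n)$.
\end{proof}

\section{Randomized Algorithms}\label{sec:rand}

\subsection{Algorithm \RND}

\begin{algo}[\RND~\cite{DEMM}]
Given parameters $T$ and $E$, execute the jobs with $\bar p_j<T$ untested, by non-decreasing $\bar p_j$. Test the other jobs in uniformly random order. A tested job is \emph{short} if $p_j\le E$ and \emph{long} otherwise. Execute each short job directly after its test. Execute the long jobs at the end, by non-decreasing $p_j$.
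\end{algo}

Let $T\in[1.7,1.75]$ and $E\in[2.8,2.9]$, and put $A=(T-1)(E-T)$, so that $0.7\le A\le1$. We assume that
\begin{equation}\label{eq:param}
4(T-1)\ge\frac1{T-1}+\frac ET\qquad\text{and}\qquad 4A(T^2-T-1)\ge1.
\end{equation}
For $T=1.7453$ and $E=2.8609$ these conditions read $2.9812\ge2.9809\ldots$ and $1.0003\ldots\ge1$. They are the two conditions that determine the parameters in~\cite{DEMM}, up to a misprinted sign there in the first one.

By \eqref{eq:small} we need only consider pairs of tested jobs. In the rest of this subsection, $n\ge1$ is the number of tested jobs, and all sums and averages are over these jobs. They satisfy $\bar p_j\ge T$ and $q_j\ge\max\{1,p_j\}$.

\subsubsection{Cost of \OPT}

Let $N(t)$ be the fraction of jobs with $q_j>t$. Let $y$ and $z$ be the mean values of $N$ on $[1,T]$ and on $[T,E]$, and let $W=\int_E^\infty N(t)^2\,dt$. Since $N=1$ on $[0,1)$, the Cauchy--Schwarz inequality gives
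\begin{equation}\label{eq:randopt}
\frac1{n^2}\sum_{i,j}\min\{q_i,q_j\}=\int_0^\infty N(t)^2\,dt\ge1+(T-1)y^2+(E-T)z^2+W,
\end{equation}
where $\sum_{i,j}$ runs over all $n^2$ ordered pairs.

\subsubsection{Cost of \RND}

Define the symmetric quantities
\[
d_{ij}=
\begin{cases}
1+(p_i+p_j)/2&\text{if both jobs are short},\\
3/2+p_i&\text{if $i$ is short and $j$ is long},\\
2+\min\{p_i,p_j\}&\text{if both jobs are long}.
\end{cases}
\]
For $i\ne j$ each job is tested first with probability $1/2$, so $\EE[D_{ij}]=d_{ij}$. On the diagonal, $D_{jj}=1+p_j\le d_{jj}$. Also $D_{jj}\le Tq_j$, because $T(T-1)\ge1$ implies $1+p_j\le1+\bar p_j\le T\bar p_j$. Hence $2D_{jj}\le d_{jj}+Tq_j$, and
\begin{equation}\label{eq:ordered}
2\sum_{i\le j}\bigl(\EE[D_{ij}]-T\min\{q_i,q_j\}\bigr)\le\sum_{i,j}\bigl(d_{ij}-T\min\{q_i,q_j\}\bigr).
\end{equation}

Let $\gamma$ be the fraction of long jobs. These have $q_j>E$, so $0\le\gamma\le z$.

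\begin{lemma}\label{lem:randalg}
$\displaystyle\frac1{n^2}\sum_{i,j}d_{ij}\le(1+\gamma)\bigl(1+Ty+(E-T)z\bigr)-E\gamma+W$.
\end{lemma}

\begin{proof}
Let $Pn$ be the total processing time of the short jobs. As $p_j\le q_j$, the sum of $\min\{p_i,p_j\}$ over the ordered pairs of long jobs is at most $n^2(E\gamma^2+W)$. Adding the three cases gives
\begin{align*}
\frac1{n^2}\sum_{i,j}d_{ij}
&\le(1-\gamma)(1-\gamma+P)+\gamma\bigl(3(1-\gamma)+2P\bigr)+2\gamma^2+E\gamma^2+W\\
&=(1+\gamma)(1+P+E\gamma)-E\gamma+W.
\end{align*}
It remains to bound $P+E\gamma$, which is the average of $\min\{p_j,E\}$. Every job satisfies
\[
\min\{p_j,E\}\le\frac T{T-1}\bigl(\min\{q_j,T\}-1\bigr)+\max\bigl\{0,\min\{q_j,E\}-T\bigr\}.
\]
Indeed, if $q_j\ge T$, the right side equals $\min\{q_j,E\}$. If $q_j<T$, then $q_j=1+p_j$ and the right side equals $Tp_j/(T-1)$. The average of the right side is $\frac T{T-1}\int_1^TN+\int_T^EN=Ty+(E-T)z$.
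\end{proof}

\subsubsection{Competitive ratio}

\begin{theorem}\label{thm:random}
Under the above assumptions on $T$ and $E$, \RND is $T$-competitive for minimizing the sum of completion times. In particular, it achieves the ratio $1.7453$.
\end{theorem}

\begin{proof}
By \eqref{eq:randopt}, \eqref{eq:ordered}, Lemma~\ref{lem:randalg} and $W\le TW$, it suffices to show that
\[
F(\gamma)=T\bigl(1+(T-1)y^2+(E-T)z^2\bigr)-(1+\gamma)\bigl(1+Ty+(E-T)z\bigr)+E\gamma
\]
is non-negative. For fixed $y$ and $z$ this is affine in $\gamma$, so we check $\gamma=0$ and $\gamma=z$.

For $\gamma=0$, minimizing the two quadratics separately gives
\[
F(0)=T-1+T\bigl((T-1)y^2-y\bigr)+(E-T)(Tz^2-z)\ge T-1-\frac1{4(T-1)}-\frac E{4T},
\]
which is non-negative by \eqref{eq:param}.

For $\gamma=z$, put $x=1-y\ge0$ and $v=z-\frac1{2A}$. Then
\begin{align*}
F(z)&=T^2-T-1-z+Az^2+Tx(z+3-2T)+T(T-1)x^2\\
&=\Bigl[T^2-T-1-\frac1{4A}\Bigr]+\Bigl[Av^2+Txv+T(T-1)x^2\Bigr]+Tx\Bigl[\frac1{2A}+3-2T\Bigr].
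\end{align*}
The first bracket is non-negative by \eqref{eq:param}. The second is a positive definite form, since $4A(T-1)\ge1.96>T$. The third is non-negative since $A\le1$ and $T\le7/4$.
\end{proof}

\subsection{Lower bound for randomized algorithms}

We use the random instance of~\cite{DEMM}. All $n$ jobs have upper limit $u>1$. Independently for each job, $p_j=0$ with probability $1/u$, and $p_j=u$ with probability $x=1-1/u$.

\paragraph{Estimating $\EE[\OPT]$.}
For $i\ne j$, the expectation of $\min\{q_i,q_j\}$ is $1+(u-1)x^2=u(1-x+x^3)$. By \eqref{eq:opt},
\[
\EE[\OPT]=\frac{n^2}2\,u(1-x+x^3)+O(n).
\]

\paragraph{Estimating $\EE[\ALG]$.}
Fix a deterministic algorithm. We may assume that it completes a job at once when a test reveals $p_j=0$, since this delays nothing. Its schedule then consists of at most $2n$ steps. A step is either a test, which has length $1$ and completes a job with probability $1/u$, or an execution, which has length $u$ and certainly completes a job. These probabilities hold conditionally on all earlier observations.

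Let $X_s$ be the length of step $s$, let $Y_s$ indicate that it completes a job, and let $K_s$ be the number of unfinished jobs when it starts. After the last step, set all three to $0$. The earlier observations determine $K_s$ and $X_s$, and given them, $Y_s$ has expectation $X_s/u$. Moreover, $\sum_sK_sY_s=n+(n-1)+\dots+1$ in every run. Therefore
\[
\EE[\ALG]\ge\sum_s\EE[K_sX_s]=u\sum_s\EE[K_sY_s]=u\,\frac{n(n+1)}2.
\]

\begin{theorem}\label{thm:randLB}
Every randomized algorithm has competitive ratio at least $1.6257$, even on instances with a common upper limit $u$ and all $p_j\in\{0,u\}$.
\end{theorem}

\begin{proof}
The bound on $\EE[\ALG]$ holds for every outcome of the algorithm's random choices, and hence on average over them; this is the easy direction of Yao's principle~\cite{Yao}. A $\rho$-competitive algorithm satisfies $\EE[\ALG]\le\rho\,\EE[\OPT]$. Letting $n\to\infty$ gives $\rho\ge1/(1-x+x^3)$. At $x=1/\sqrt3$ the right side is $1.62575\ldots$, and a nearby rational $x$ also gives the stated bound.
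\end{proof}

\section{Conclusion}

The guarantees of \THR and \RND follow from summing pairwise delays on the given instance, with no need to identify a worst case first. The proofs do not improve the ratios. As far as we know, it remains open whether a deterministic algorithm can achieve a ratio below $2$ for arbitrary upper limits.

\end{document}
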